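\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\girth}{\operatorname{girth}}

\title{On distal expansions of $\omega$-categorical stable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graphs which are definable in a distal structure are known to have the strong Erd\H{o}s--Hajnal property. There are stable theories in which this property fails and which therefore have no distal expansion, but the familiar examples are not $\omega$-categorical.

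In this note, we show that $\omega$-categoricity does not rule out such behaviour. We construct $\omega$-categorical stable graphs of arbitrarily large girth which have infinite chromatic number and do not have the strong Erd\H{o}s--Hajnal property. In fact, every sequence of finite graphs whose girth tends to infinity has a subsequence which embeds in a single $\omega$-categorical stable graph. To prove this, we extend Hrushovski's amalgamation method to a predimension which is not submodular and which allows for subgraphs of unbounded average degree.
\end{abstract}

\maketitle

\section{Introduction}

The interplay between tameness of a first-order theory and the combinatorics of its definable graphs is a central theme in model theory. A prominent instance concerns large homogeneous pairs. A graph with vertex set $V$ and edge relation $E\ssq V^2$ has the \emph{strong Erd\H{o}s--Hajnal property} if there is $\eps>0$ such that for all finite $A,B\ssq V$, there are $A'\ssq A$ and $B'\ssq B$ with $|A'|\geq\eps|A|$, $|B'|\geq\eps|B|$ and
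\[
  A'\times B'\ssq E\qquad\text{or}\qquad (A'\times B')\cap E=\emptyset .
\]
Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir established this property for semialgebraic graphs \cite{APPRS}. Its natural model-theoretic setting turned out to be that of \emph{distal} structures, a class of NIP structures introduced by Simon \cite{Simon2013}.

\begin{thm}[\cite{CS}]\label{thm:CS}
Every graph which is definable in a distal structure has the strong Erd\H{o}s--Hajnal property.
\end{thm}

An infinite stable structure is never distal. However, it may have a distal expansion---think of an infinite set, expanded by a dense linear order---and this suffices for the above conclusion. One is thus led to ask which NIP theories have distal expansions. Not all of them do. Chernikov and Starchenko showed that algebraically closed fields of positive characteristic have none \cite{CS}. A second obstruction is provided by a disjoint union of increasingly good expanders whose girth tends to infinity. Such a graph is stable by \cite{PZ} and violates the conclusion of Theorem~\ref{thm:CS}; compare also \cite{JNOS}.

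Neither of these examples is $\omega$-categorical, and under strong symmetry assumptions one expects better behaviour. In particular, Simon conjectured that every NIP structure which is homogeneous in a finite relational language is interpretable in a distal one \cite{Simon2022}. To the best of our knowledge, it has remained open whether $\omega$-categoricity is already sufficient:
\begin{center}
\emph{Does every $\omega$-categorical NIP theory have a distal expansion?}
\end{center}

The second obstruction suggests looking for an $\omega$-categorical stable graph which has no short cycles and contains subgraphs of large average degree. Here, one runs into a scarcity of examples. By a theorem of Cherlin, Harrington and Lachlan, $\omega$-categorical $\omega$-stable structures interpret no pseudoplanes \cite{CHL}. Beyond the $\omega$-stable case, we have the following fundamental result.

\begin{thm}[\cite{Hrushovski}]\label{thm:Hrushovski}
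There is an $\omega$-categorical stable pseudoplane.
\end{thm}

The proof of Theorem~\ref{thm:Hrushovski} is based on a predimension $\beta|X|-e(X)$, where $e(X)$ is the number of edges in a finite set $X$ of vertices. This quantity is required to be non-negative, see \cite{Wagner,Evans}. As a consequence, the finite subgraphs of the resulting graphs have bounded average degree, and the chromatic number is finite. This sparsity is also the starting point of the work of Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il on the automorphism groups of such graphs \cite{EHN}.

The main contribution of this article is to show that sparsity is not forced by $\omega$-categoricity and stability, and that the answer to the above question is negative.

\begin{thm}\label{thm:main}
For every $g\geq 3$, there is a countable graph $M$ such that
\begin{itemize}
  \item $M$ is $\omega$-categorical and stable,
  \item $M$ has no cycle of length at most $g$,
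  \item $M$ has infinite chromatic number, and
  \item $M$ does not have the strong Erd\H{o}s--Hajnal property.
\end{itemize}
In particular, no model of the theory of $M$ has a distal expansion.
\end{thm}

Note that the expansions in the last statement are not assumed to be $\omega$-categorical. Our argument even shows that $M$ is not an induced subgraph of any graph definable in a distal structure. On the other hand, our construction uses infinitely many relations, and we make no claim about Simon's conjecture.

Theorem~\ref{thm:main} is a consequence of a general embedding result, see Section~\ref{sec:generic}.

\begin{thm}\label{thm:embedding}
Let $g\geq 3$ and consider a sequence of finite graphs whose girths are finite and tend to infinity. Then there is a countable $\omega$-categorical stable graph without cycles of length at most $g$ which contains infinitely many members of the sequence as induced subgraphs.
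\end{thm}

Here, it is not enough to ask for the girths to exceed a large constant, see Proposition~\ref{prop:sharp}. The statement is reminiscent of the embeddings of large girth expanders into finitely generated groups due to Gromov \cite{Gromov} and Osajda \cite{Osajda}, although we use no small cancellation theory.

Let us briefly describe the proof. We mark each copy of one of the given graphs as a \emph{block}. To the predimension of any set which contains this block, we add a correction term which makes up for the surplus of edges. The corrected predimension is no longer submodular. However, as a block looks like a forest on small scales, submodularity survives on those sets which meet each block either in few points or in all of them, provided the blocks do not overlap too much. The crucial observation is that the required bound on the overlaps improves itself: an amalgamation may double it, but positivity of the predimension restores its original value (Lemma~\ref{lem:improve}). Once this is in place, we can follow Hrushovski's strategy. The use of an irrational weight and of a slowly growing control function, as well as the choice of the weight by a Baire category argument, go back to \cite{Hrushovski}, see also \cite{Wagner}.

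\section{Preliminaries}\label{sec:prelim}

We first collect the facts from model theory and graph theory which are needed below. A general reference for the former is \cite{TZ}. All languages are countable, and all graphs are undirected and without loops. We identify a graph with its vertex set. The \emph{girth} of a graph is the length of its shortest cycle. We write $e(X)$ for the number of edges within a finite set $X$ and $e(X,Y)$ for the number of edges between disjoint finite sets $X$ and $Y$.

\subsection{$\omega$-categoricity and stability}

By the Ryll-Nardzewski Theorem, a countably infinite structure $M$ is $\omega$-categorical if and only if $\Aut(M)$ has finitely many orbits on $M^r$ for each $r\in\N$. In this case, two finite tuples have the same type if and only if they lie in the same orbit. Accordingly, a sequence $(a_i)_{i\in\N}$ of finite tuples in $M$ is \emph{indiscernible} if for each $n$, all tuples $(a_{i_1},\dots,a_{i_n})$ with $i_1<\dots<i_n$ lie in the same orbit.

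Recall that $M$ is \emph{stable} if there is no formula $\varphi(x,y)$ with the \emph{order property}, that is, with arbitrarily long finite sequences $(u_i)$, $(v_j)$ such that $\varphi(u_i,v_j)$ holds exactly for $i<j$. Stable structures are NIP. Both $\omega$-categoricity and stability pass to reducts.

\begin{lem}\label{lem:criterion}
Let $M$ be countable and $\omega$-categorical. Suppose that for each indiscernible sequence $(a_i)_{i\in\N}$ of finite tuples in $M$, there are $i<j$ and an automorphism of $M$ which interchanges $a_i$ and $a_j$. Then $M$ is stable.
\end{lem}

\begin{proof}
Assume that $\varphi$ has the order property. By Ramsey's Theorem and compactness, some countable model of the theory of $M$ contains an indiscernible sequence $a_i=(u_i,v_i)$ such that $\varphi(u_i,v_j)$ holds exactly for $i<j$. This model is isomorphic to $M$, and no automorphism can interchange two members of the sequence.
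\end{proof}

\subsection{Graphs of large girth}

The following is a standard variant of Erd\H{o}s's theorem on girth and chromatic number \cite{Erdos}. Its proof is short, so we give it here.

\begin{lem}\label{lem:Erdos}
For each $n\geq 2$, there is a finite graph $W$ with $\girth(W)>n$ such that any two subsets of $W$ with at least $|W|/n$ elements each are joined by an edge.
\end{lem}

\begin{rem}\label{rem:Erdos}
The two subsets are allowed to coincide. Hence, the chromatic number of $W$ exceeds $n$. In particular, $W$ contains a cycle.
\end{rem}

\begin{proof}
Let $N=4ns$ with $s\in\N$ and consider the random graph on $N$ vertices with edge probability $p=32n^2/N$. The probability that there are two disjoint $s$-element sets with no edge between them is at most $4^N\exp(-ps^2)=4^N\exp(-2N)$. The expected number of cycles of length at most $n$ is bounded by $\sum_{\ell\leq n}(32n^2)^\ell$, which does not depend on $N$. For large $N$, there is hence a graph which has no such pair of sets and at most $N/2$ such cycles. Deleting one vertex from each of these cycles yields a graph $W$ with $\girth(W)>n$ and $|W|/n\geq 2s$. It remains to note that any two sets with at least $2s$ elements each have disjoint $s$-element subsets.
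\end{proof}

\subsection{The parameters}\label{sec:parameters}

Given an irrational number $\beta$ and $n\in\N$, we set
\[
  \gamma(n)=\min_{1\leq m\leq n}\{m\beta\}>0,
\]
where $\{\cdot\}$ denotes the fractional part. Observe that each non-negative element of $m\beta+\Z$ is at least $\gamma(m)$.

\begin{prop}\label{prop:parameters}
Let $g$ and a sequence of graphs be as in Theorem~\ref{thm:embedding}. Then there are an irrational number $\beta=1+\theta$ with $0<\theta<1/g$, members $W_1,W_2,\dots$ of the sequence with $|W_1|<|W_2|<\cdots$, integers $k_n\geq g$ with $\girth(W_n)>7k_n$, and a non-decreasing unbounded function $f\colon\Z_{\geq0}\to[0,\infty)$ such that
\begin{itemize}
  \item[(F1)] $f(n)\leq\theta n$ for all $n\geq0$;
  \item[(F2)] $f(n)\leq f(n-m)+\gamma(m)$ whenever $1\leq m\leq n/2$;
  \item[(F3)] $f(|W_n|)\leq\theta k_n-1$ for all $n\in\N$.
\end{itemize}
\end{prop}

The proof is elementary and can be found in Appendix~\ref{app:parameters}.

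\medskip
\noindent\textbf{Standing assumptions.} In Section~\ref{sec:blocks} and in Sections~\ref{sec:cat} and~\ref{sec:stable}, we keep $g$, $\beta$, $\theta$, $(W_n)$, $(k_n)$ and $f$ fixed as in Proposition~\ref{prop:parameters}. Since $W_n$ contains a cycle, we have $|W_n|>7k_n$. Further, we let $w_n$ be the integer with
\begin{equation}\label{eq:weight}
  \theta k_n-1<\beta|W_n|-e(W_n)+w_n\leq\theta k_n .
\end{equation}

\section{Graphs with blocks}\label{sec:blocks}

\begin{definition}
A \emph{block graph} is a graph $A$ together with a family of subsets of $A$, called \emph{blocks}, each of which induces a graph isomorphic to some $W_n$. If $P$ is a block which induces a copy of $W_n$, we write $k_P=k_n$ and $w_P=w_n$.
\end{definition}

We regard a block graph as a first-order structure with the edge relation and, for each $n$, a $|W_n|$-ary relation which holds for the enumerations of the blocks of size $|W_n|$. Thus, each subset $X$ of a block graph is again a block graph, whose blocks are those contained in $X$. For finite $X$, we define
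\[
  \delta_0(X)=\beta|X|-e(X)\qquad\text{and}\qquad
  \delta(X)=\delta_0(X)+\sum_{P\ssq X}w_P,
\]
where the sum is taken over all blocks in $X$. Clearly, $\delta_0$ is submodular, that is, $\delta_0(X\cup Y)\leq\delta_0(X)+\delta_0(Y)-\delta_0(X\cap Y)$. As the $w_P$ are integers, we have
\begin{equation}\label{eq:irrational}
  \delta(X)-\delta(Y)\in(|X|-|Y|)\beta+\Z .
\end{equation}
In particular, sets of different cardinality have different values of $\delta$. Finally, a subset of a block $P$ with at most $7k_P$ elements induces a forest, so that
\begin{equation}\label{eq:forest}
  \delta_0(X)\geq\theta|X|\qquad(X\ssq P,\ |X|\leq 7k_P).
\end{equation}

\subsection{Tame sets and sparse families}

Let $c\in\{1,2,3\}$. We call a finite subset $X$ of a block graph $A$ \emph{$c$-tame} if $|X\cap P|\leq ck_P$ for every block $P$ of $A$ with $P\not\ssq X$. Instead of $1$-tame, we simply say \emph{tame}.

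\begin{rem}\label{rem:tame}
Every set with at most $g$ elements is tame and contains no block. Further, if $B$ is tame in $A$, then a subset of $B$ is tame in $B$ if and only if it is tame in $A$.
\end{rem}

\begin{lem}\label{lem:union}
Suppose $X$ is $c$-tame and $Y$ is $c'$-tame, where $c+c'\leq3$. Then $X\cap Y$ is $\max\{c,c'\}$-tame and $X\cup Y$ is $(c+c')$-tame. Moreover, each block in $X\cup Y$ lies in $X$ or in $Y$, and
\begin{equation}\label{eq:union}
  \delta(X\cup Y)=\delta(X)+\delta(Y)-\delta(X\cap Y)-e(X\setminus Y,Y\setminus X).
\end{equation}
\end{lem}

\begin{proof}
The statement about $X\cap Y$ is immediate. A block $P$ which lies in neither $X$ nor $Y$ meets $X\cup Y$ in at most $(c+c')k_P<|P|$ points. This gives the two statements about $X\cup Y$. Now, \eqref{eq:union} follows by counting vertices, edges and blocks.
\end{proof}

In order to pass from $3$-tame sets to tame sets, we have to control the overlaps of blocks. Given a finite family $\C$ of blocks, we write
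\[
  k(\C)=\sum_{P\in\C}k_P\qquad\text{and}\qquad
  \ex(\C)=\sum_{P\in\C}|P|-\Big|\bigcup\C\Big| .
\]
We say a finite block graph is \emph{$c$-sparse} if $\ex(\C)\leq c\cdot k(\C)$ for every family $\C$ of its blocks. Note that this notion only restricts the overlaps of blocks and not the number of edges.

\begin{lem}\label{lem:key}
Let $A$ be a finite $2$-sparse block graph, let $X\ssq A$ be $3$-tame, and let $\C_0$ be a family of blocks none of which is contained in $X$. Then there is a tame set $Y\supseteq X$ with
\[
  \delta(Y)\leq\delta(X)+\theta\cdot\Delta(\C_0),
\]
where $\Delta(\C)=k(\C)-\sum_{P\in\C}|P|+\big|\bigcup\C\setminus X\big|$.
\end{lem}

\begin{proof}
We enlarge $\C_0$ step by step. If $\C$ is the current family and $P\notin\C$ is a block with $P\not\ssq X$ which meets $X\cup\bigcup\C$ in more than $k_P$ points, then we add $P$ to $\C$. This changes $\Delta$ by $k_P-|P\cap(X\cup\bigcup\C)|<0$. When no further step is possible, we have a family $\C$ with $\Delta(\C)\leq\Delta(\C_0)$ such that $Y=X\cup\bigcup\C$ is tame. Moreover, the blocks in $Y$ which are not contained in $X$ are precisely the members of $\C$.

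Next, we rearrange $\C$. Let $\C'\ssq\C$ be non-empty. A point which lies in exactly $r\geq2$ members of $\C'$ contributes $r-1\geq r/2$ to $\ex(\C')$. Hence,
\[
  \sum_{P\in\C'}\Big|P\cap\bigcup(\C'\setminus\{P\})\Big|\leq2\ex(\C')\leq4k(\C'),
\]
so that some $P\in\C'$ meets the union of the other members in at most $4k_P$ points. Removing such blocks one after the other and reversing the order, we obtain an enumeration $P_1,\dots,P_s$ of $\C$ in which each $P_i$ meets the union of its predecessors in at most $4k_{P_i}$ points.

Set $Z_i=X\cup P_1\cup\dots\cup P_i$. As $X$ is $3$-tame, we have $|P_i\cap Z_{i-1}|\leq7k_{P_i}$. By the submodularity of $\delta_0$ together with \eqref{eq:weight} and \eqref{eq:forest},
\[
  \delta_0(Z_i)-\delta_0(Z_{i-1})+w_{P_i}
  \leq\delta_0(P_i)+w_{P_i}-\delta_0(P_i\cap Z_{i-1})
  \leq\theta\big(k_{P_i}-|P_i\cap Z_{i-1}|\big).
\]
We sum over $i$. The left-hand sides add up to $\delta(Y)-\delta(X)$. Since
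\[
  \sum_{i=1}^s|P_i\cap Z_{i-1}|=\sum_{i=1}^s|P_i|-|Y\setminus X|,
\]
the right-hand sides add up to $\theta\cdot\Delta(\C)\leq\theta\cdot\Delta(\C_0)$.
\end{proof}

We will use the above in two special cases. The first one is $\C_0=\emptyset$.

\begin{lem}\label{lem:hull}
In a finite $2$-sparse block graph, every $3$-tame set $X$ is contained in a tame set $Y$ with $\delta(Y)\leq\delta(X)$.\qed
\end{lem}

The second one is $X=\emptyset$. It yields the self-improvement announced in the introduction.

\begin{lem}\label{lem:improve}
Let $A$ be a finite $2$-sparse block graph with $\delta(Y)\geq0$ for all tame $Y\ssq A$. Then $A$ is $1$-sparse.
\end{lem}

\begin{proof}
Given a family $\C_0$ of blocks, Lemma~\ref{lem:key} with $X=\emptyset$ provides a tame set $Y$ with $0\leq\delta(Y)\leq\theta\big(k(\C_0)-\ex(\C_0)\big)$.
\end{proof}

\subsection{Closed sets}

Let $A$ be a finite $2$-sparse block graph. For $X\ssq A$, we define
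\[
  d(X)=\min\{\delta(Y)\colon X\ssq Y\ssq A,\ Y\text{ tame}\}.
\]
Note that $d$ is monotone and that, by Lemma~\ref{lem:hull},
\begin{equation}\label{eq:d}
  d(X)\leq\delta(X)\qquad(X\text{ $3$-tame}).
\end{equation}
We call $X$ \emph{closed} in $A$ and write $X\leq A$ if $X$ is tame and $d(X)=\delta(X)$.

\begin{lem}\label{lem:closed}
Let $A$ be a finite $2$-sparse block graph. The following statements hold.
\begin{itemize}
  \item[(a)] If $C\leq A$ and $T\ssq A$ is tame, then $\delta(T\cap C)\leq\delta(T)$.
  \item[(b)] If $C\leq B\leq A$, then $C\leq A$.
  \item[(c)] Each $X\ssq A$ has a unique tame superset $\cl(X)$ with $\delta(\cl(X))=d(X)$, and this is the smallest closed set containing $X$. If $X\ssq B\leq A$, then $\cl(X)$ and $d(X)$ are the same whether computed in $A$ or in $B$.
  \item[(d)] We have $d(X)\leq\beta|X|$ for all $X\ssq A$.
\end{itemize}
\end{lem}

\begin{proof}
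For (a), we combine \eqref{eq:d} and \eqref{eq:union} to get
\[
  \delta(C)=d(C)\leq d(C\cup T)\leq\delta(C\cup T)\leq\delta(C)+\delta(T)-\delta(T\cap C).
\]

For (b), note that $C$ is tame in $A$ by Remark~\ref{rem:tame}. If $T\supseteq C$ is tame in $A$, then (a) and $C\leq B$ give $\delta(T)\geq\delta(T\cap B)\geq\delta(C)$.

Towards (c), let $T\supseteq X$ be tame with $\delta(T)=d(X)$. Clearly, $T$ is closed. If $C\supseteq X$ is closed, then $T\cap C$ is a tame superset of $X$, so (a) yields $\delta(T\cap C)=\delta(T)$. By \eqref{eq:irrational}, it follows that $T\ssq C$. Thus, $T$ is the smallest closed superset of $X$ and in particular unique. If $X\ssq B\leq A$, then $T\ssq B$, and the last assertion follows from Remark~\ref{rem:tame}.

Finally, (d) follows by induction on $|X|$. We have $d(\emptyset)\leq0$. For $x\in\cl(X)$, we have $d(X\cup\{x\})=d(X)$, while for $x\notin\cl(X)$, \eqref{eq:d} and \eqref{eq:union} give $d(X\cup\{x\})\leq\delta(\cl(X)\cup\{x\})\leq d(X)+\beta$.
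\end{proof}

\subsection{Amalgamation}

Let $\K$ be the class of all finite block graphs $A$ such that
\begin{itemize}
  \item[(K1)] $A$ is $1$-sparse;
  \item[(K2)] $\delta(X)\geq f(|X|)$ for every tame $X\ssq A$;
  \item[(K3)] $A$ has no cycle of length at most $g$.
\end{itemize}
By Remark~\ref{rem:tame}, closed subsets of members of $\K$ are again in $\K$. Further, the empty block graph belongs to $\K$ and is closed in every member of $\K$.

\begin{example}\label{ex:W}
Consider $W_n$ with its entire vertex set as the only block. Clearly, (K1) and (K3) hold. A proper tame subset $X$ has at most $k_n$ elements, so $\delta(X)\geq\theta|X|\geq f(|X|)$ by \eqref{eq:forest} and (F1). Moreover, $\delta(W_n)>\theta k_n-1\geq f(|W_n|)$ by \eqref{eq:weight} and (F3). Hence, $W_n\in\K$.
\end{example}

\begin{prop}\label{prop:amalgam}
Let $A,B\in\K$ and suppose that $C=A\cap B$ carries the same structure in $A$ and $B$ and is closed in both. Let $D$ be the block graph on $A\cup B$ whose edges and blocks are those of $A$ and those of $B$. Then $D\in\K$, and $A$ and $B$ are closed in $D$.
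\end{prop}

\begin{proof}
A block $P$ of $D$ with $P\not\ssq A$ is a block of $B$ with $P\not\ssq C$. Hence, $|P\cap A|=|P\cap C|\leq k_P$. This shows that $A$ is tame in $D$, and the same holds for $B$.

We first check that $D$ is $2$-sparse. Given a family $\C$ of blocks, let $\C_A$ consist of those members which lie in $A$, and set $\C_B=\C\setminus\C_A$. Then
\[
  \ex(\C)=\ex(\C_A)+\ex(\C_B)+\Big|\bigcup\C_A\cap\bigcup\C_B\Big|
  \leq k(\C_A)+k(\C_B)+\sum_{P\in\C_B}|P\cap A|\leq2k(\C).
\]

Now, let $T\ssq D$ be tame. Then $T\cap A$ and $T\cap B$ are tame. As there are no edges between $A\setminus C$ and $B\setminus C$, we obtain from \eqref{eq:union} that
\begin{equation}\label{eq:restrict}
  \delta(T)-\delta(T\cap A)=\delta(T\cap B)-\delta(T\cap C)\geq0,
\end{equation}
where the inequality is Lemma~\ref{lem:closed}~(a), applied in $B$. Taking $T\supseteq A$ shows $A\leq D$. By symmetry, $B\leq D$.

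To verify (K2) for $T$, observe that $T\setminus A$ and $T\setminus B$ are disjoint. By symmetry, we may thus assume that $m=|T\setminus A|\leq|T|/2$. If $m=0$, we use (K2) for $A$. Otherwise, the left-hand side of \eqref{eq:restrict} is a non-negative element of $m\beta+\Z$. With (F2), this gives
\[
  \delta(T)\geq\delta(T\cap A)+\gamma(m)\geq f(|T|-m)+\gamma(m)\geq f(|T|).
\]
Hence, $D$ satisfies (K2), and (K1) follows from Lemma~\ref{lem:improve}.

Finally, suppose $D$ has a cycle of length at most $g$. This cycle meets both $A\setminus C$ and $B\setminus C$. It therefore contains a path with two distinct ends in $C$ whose set $I$ of inner vertices is a non-empty subset of $A\setminus C$. As $|I|\leq g$, the set $I$ is tame and contains no block. Computing in $A$ and using \eqref{eq:d}, \eqref{eq:union} and $\theta g<1$, we get
\[
  d(C)\leq\delta(C\cup I)\leq\delta(C)+\beta|I|-(|I|+1)=\delta(C)+\theta|I|-1<\delta(C).
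\]
This contradicts $C\leq A$ and so proves (K3).
\end{proof}

\section{$\omega$-categoricity versus distality}\label{sec:generic}

In this section, we study the generic block graph of the class $\K$. We show that it is $\omega$-categorical and stable, and then deduce the results from the introduction.

\subsection{The generic block graph}\label{sec:cat}

Up to isomorphism, $\K$ has only finitely many members of each size. Using Proposition~\ref{prop:amalgam} and Lemma~\ref{lem:closed}~(b) to solve countably many extension problems one after the other, we hence obtain a chain $A_1\leq A_2\leq\cdots$ in $\K$ with the following property.
\begin{itemize}
  \item[(E)] If $C\leq A_i$ and $C\leq B\in\K$, then there are $j\geq i$ and an embedding of $B$ onto a closed subset of $A_j$ which is the identity on $C$.
\end{itemize}
Let $M=\bigcup_iA_i$. Note that $M$ has no cycle of length at most $g$. By (E) with $C=\emptyset$ and Example~\ref{ex:W}, it contains every $W_n$ as an induced subgraph.

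A finite set $X\ssq A_i$ is tame in $A_i$ if and only if it is tame in $M$. By Lemma~\ref{lem:closed}~(c), neither $d(X)$ nor $\cl(X)$ depends on $i$, and $\cl(X)$ is the unique minimizer of $\delta$ among all finite tame supersets of $X$ in $M$. In particular, $d$ and $\cl$ are invariant under $\Aut(M)$. Working in a sufficiently large $A_i$, we may apply Lemmas~\ref{lem:hull} and~\ref{lem:closed} as well as \eqref{eq:d} to finite subsets of $M$. We apply $d$ and $\cl$ to tuples by passing to their sets of entries.

\begin{prop}\label{prop:categorical}
Every isomorphism between finite closed subsets of $M$ extends to an automorphism of $M$. Moreover, $M$ is $\omega$-categorical.
\end{prop}

\begin{proof}
Let $h\colon C\to C'$ be such an isomorphism and $x\in M$. Then $B=\cl(C\cup\{x\})$ belongs to $\K$ and $C\leq B$. By (E), $h$ extends to an isomorphism from $B$ onto a closed subset of $M$. The first statement thus follows by back and forth.

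As a consequence, the orbit of a tuple $a\in M^r$ is determined by the isomorphism type of $(\cl(a),a)$. By (K2) and Lemma~\ref{lem:closed}~(d),
\[
  f(|\cl(a)|)\leq d(a)\leq\beta r .
\]
Since $f$ is non-decreasing and unbounded, $|\cl(a)|$ is bounded in terms of $r$. There are hence only finitely many orbits on $M^r$.
\end{proof}

\subsection{Stability}\label{sec:stable}

\begin{prop}\label{prop:stable}
The block graph $M$ is stable.
\end{prop}

\begin{proof}
We verify the assumption of Lemma~\ref{lem:criterion}. Let $(a_i)_{i\in\N}$ be an indiscernible sequence of non-empty finite tuples. Set $t=|\cl(a_1,a_2)|$ and
\[
  \eta=\min_{1\leq m\leq t}\operatorname{dist}(m\beta,\Z)\in(0,1/2].
\]
Further, let $d_n=d(a_1,\dots,a_n)$ for $n\geq0$. The differences $d_{n+1}-d_n$ are non-negative, so they cannot drop by at least $\eta$ at every step. That is, there is $n\geq0$ with
\begin{equation}\label{eq:flat}
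  d_{n+2}>2d_{n+1}-d_n-\eta .
\end{equation}

Write $c=(a_1,\dots,a_n)$ and $A^*=\cl(c,a_{n+1})$. For $i>n$, pick $h_i\in\Aut(M)$ with $h_i(c)=c$ and $h_i(a_{n+1})=a_i$. We colour each pair $i<j$ by the set of all $(x,y)\in A^*\times A^*$ with $h_i(x)=h_j(y)$. By Ramsey's Theorem, there is a monochromatic triple $n<i<j<\ell$. If $(x,y)$ belongs to its colour, then $h_j(y)=h_i(x)=h_\ell(y)=h_j(x)$ and hence $x=y$. Put
\[
  a=a_i,\qquad b=a_j,\qquad A=\cl(c,a)=h_i(A^*),\qquad B=\cl(c,b)=h_j(A^*).
\]
By the above, $h=h_jh_i^{-1}$ maps $A$ onto $B$, sends $a$ to $b$, and fixes $A\cap B$ pointwise.

We first show that there are no edges between $A\setminus B$ and $B\setminus A$. Let $r$ be the number of such edges and consider the $2$-tame set $U=A\cup B$. We have $\delta(A)=\delta(B)=d_{n+1}$ by indiscernibility, and $\delta(A\cap B)\geq d_n$ because $A\cap B$ is tame and contains $c$. Hence, \eqref{eq:union} gives $\delta(U)\leq2d_{n+1}-d_n-r$. Together with \eqref{eq:flat}, we obtain
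\begin{equation}\label{eq:almostclosed}
  d(U)\geq d(c,a,b)=d_{n+2}>\delta(U)+r-\eta .
\end{equation}
As $d(U)\leq\delta(U)$ by \eqref{eq:d}, it follows that $r=0$.

Next, we show that $T=\cl(a,b)$ is contained in $U$. The set $U\cap T$ is $2$-tame and contains $a$ and $b$, so that $\delta(U\cap T)\geq d(U\cap T)\geq d(a,b)=\delta(T)$. Suppose $T\not\ssq U$. Then $1\leq|T\setminus U|\leq|T|=t$, and \eqref{eq:irrational} yields $\delta(U\cap T)-\delta(T)\geq\eta$. Since $U\cup T$ is $3$-tame, \eqref{eq:d} and \eqref{eq:union} imply
\[
  d(U)\leq d(U\cup T)\leq\delta(U)+\delta(T)-\delta(U\cap T)\leq\delta(U)-\eta,
\]
in contradiction to \eqref{eq:almostclosed}.

Now, define $s\colon U\to U$ to be $h$ on $A$ and $h^{-1}$ on $B$. As $h$ fixes $A\cap B$ pointwise, $s$ is a well-defined involution which interchanges $a$ and $b$. Each edge in $U$ lies in $A$ or in $B$ because $r=0$, and the same is true for each block in $U$ by Lemma~\ref{lem:union}. Therefore, $s$ is an automorphism of the block graph $U$. In particular, $\delta(s(T))=\delta(T)$.

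Observe that $s(T)$ is $2$-tame in $M$. Indeed, let $P\not\ssq s(T)$ be a block. If $P\ssq U$, then $s(P)$ is a block which is not contained in $T$, so $|P\cap s(T)|=|s(P)\cap T|\leq k_P$. If $P\not\ssq U$, then $|P\cap s(T)|\leq|P\cap U|\leq2k_P$. By Lemma~\ref{lem:hull}, there is hence a tame set $Y\supseteq s(T)$ with $\delta(Y)\leq\delta(T)=d(a,b)$. As $Y$ contains $a$ and $b$, Lemma~\ref{lem:closed}~(c) gives $Y=T$ and thus $s(T)=T$.

Altogether, $s$ restricts to an automorphism of the closed set $T$ which interchanges $a$ and $b$. By Proposition~\ref{prop:categorical}, this restriction extends to an automorphism of $M$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Choose parameters as in Proposition~\ref{prop:parameters} and let $M$ be the corresponding generic block graph. Its underlying graph is a reduct of $M$ and is therefore $\omega$-categorical and stable by Propositions~\ref{prop:categorical} and~\ref{prop:stable}. As noted in Section~\ref{sec:cat}, it has no cycle of length at most $g$ and contains each $W_n$ as an induced subgraph.
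\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq2$, let $V_n$ be a graph as in Lemma~\ref{lem:Erdos}. By Remark~\ref{rem:Erdos}, Theorem~\ref{thm:embedding} applies to the sequence $(V_n)$. We obtain an $\omega$-categorical stable graph $M$ without cycles of length at most $g$ which contains $V_n$ as an induced subgraph for infinitely many $n$. Again by Remark~\ref{rem:Erdos}, the chromatic number of $M$ is infinite.

Given $\eps>0$, pick such an $n$ with $n\geq\max\{4,2/\eps\}$ and consider $A',B'\ssq V_n$ with at least $\eps|V_n|$ elements each. Then $A'$ and $B'$ are joined by an edge. On the other hand, since $|V_n|>n$, both sets have at least two elements. If every element of $A'$ were adjacent to every element of $B'$, we would thus find a cycle of length four in $V_n$, which is impossible. Hence, no graph which contains all finite induced subgraphs of $M$ as induced subgraphs has the strong Erd\H{o}s--Hajnal property. This applies to every model of the theory of $M$, and the last statement follows from Theorem~\ref{thm:CS}.
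\end{proof}

We conclude by showing that the girths in Theorem~\ref{thm:embedding} cannot merely be assumed to exceed a fixed bound, even if we give up stability.

\begin{prop}\label{prop:sharp}
For each $L\in\N$, there is a sequence of finite graphs without cycles of length at most $L$ such that every $\omega$-categorical graph without cycles of length four contains only finitely many of them.
\end{prop}

\begin{proof}
We start with $R=5^{L+2}$ isolated vertices and add one vertex at a time, joining it to two earlier vertices which have degree at most four and distance greater than $L$ from each other. This keeps all degrees at most five and creates no cycle of length at most $L$. It is always possible: the average degree stays below four, so more than $R/5=5^{L+1}$ vertices have degree at most four, while a ball of radius $L$ has at most $5^{L+1}$ elements.

Suppose one of the resulting graphs is contained in a graph $M$ without cycles of length four. As two distinct vertices of $M$ have at most one common neighbour, every automorphism of $M$ which fixes the $R$ initial vertices fixes all the added ones. If $M$ is $\omega$-categorical, the number of points fixed by the stabilizer of an $R$-tuple is bounded by the number of orbits on $M^{R+1}$. The statement follows.
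\end{proof}

\appendix
\section{The choice of the parameters}\label{app:parameters}

The purpose of this appendix is to prove Proposition~\ref{prop:parameters}. The first step is a form of the Diophantine condition which underlies Theorem~\ref{thm:Hrushovski}. We write $\gamma_\beta$ for the function $\gamma$ from Section~\ref{sec:parameters} in order to display its dependence on $\beta$.

\begin{lem}\label{lem:Baire}
Every non-empty open interval contains an irrational number $\beta$ with $\sum_{j\geq0}\gamma_\beta(2^j)=\infty$.
\end{lem}

\begin{proof}
Fix $R\in\N$. Given a rational number $p/q$ with $q\geq1$, set $\ell=2qR$ and consider an irrational $\beta$ in the interval
\[
  I_R(p,q)=\Big(\frac pq-\frac{1}{2^{\ell+1}q},\ \frac pq\Big).
\]
For $1\leq m\leq2^\ell$, we have $m\beta=mp/q-u$ with $0<u<1/(2q)$. If $mp/q$ is an integer, then $\{m\beta\}=1-u\geq1/2$. Otherwise, $\{m\beta\}\geq1/q-u$. In either case, $\{m\beta\}\geq1/(2q)$, so that $\sum_{j=0}^{\ell}\gamma_\beta(2^j)>R$. For each $R$, the union of all intervals $I_R(p,q)$ is open and dense. By the Baire Category Theorem, the irrational numbers which lie in all of these unions are dense.
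\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parameters}]
Pick $\beta=1+\theta\in(1,1+1/g)$ as in Lemma~\ref{lem:Baire}. We recursively choose the graphs $W_n$ together with finite sets $\emptyset=J_0\ssq J_1\ssq\cdots$ of non-negative integers. Given $J_{n-1}$, let $W_n$ be a member of the sequence which is larger than all previously chosen ones and whose girth is so large that $k_n=\lfloor(\girth(W_n)-1)/7\rfloor$ satisfies
\[
  k_n\geq g\qquad\text{and}\qquad\theta k_n-1\geq\sum_{j\in J_{n-1}}\gamma(2^j).
\]
Then obtain $J_n$ from $J_{n-1}$ by adding finitely many $j$ with $2^j>|W_n|$ in such a way that $\sum_{j\in J_n}\gamma(2^j)\geq n$. This is possible by the choice of $\beta$. With $J=\bigcup_nJ_n$, we define
\[
  f(n)=\sum_{j\in J,\ 2^j\leq n}\gamma(2^j)\qquad(n\geq0).
\]

Clearly, $f$ is non-decreasing and unbounded. Every $j\in J$ with $2^j\leq|W_n|$ lies in $J_{n-1}$, which gives (F3). As $\gamma\leq\{\beta\}=\theta$ and as there are at most $n$ powers of two in $[1,n]$, we get (F1). Finally, if $1\leq m\leq n/2$, then the interval $(n-m,n]$ contains at most one power of two, and any such power exceeds $m$. Since $\gamma$ is non-increasing, (F2) follows.
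\end{proof}

\end{document}
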